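\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fq{\mathfrak q}
\def\Gr{\mathrm G}
\def\FC{\mathrm F}
\def\R{\mathcal R}
\def\F{\mathcal F}
\def\K{\mathcal K}
\def\rs{\mathrm s}
\def\rr{\mathrm r}
\def\ra{\mathrm a}
\def\e{\mathrm e}
\def\rH{\mathrm H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Quasi-socle ideals of arbitrary order]
{Quasi-socle ideals of arbitrary order in a Gorenstein local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

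\begin{abstract}
We study the ideals $I=Q:\m^q$, where $Q$ is an arbitrary parameter ideal in a
Gorenstein local ring $(A,\m)$. In terms of one invariant $\rs(A)$ of the ring,
we find the optimal ranges of $q$ in which $\m^qI=\m^qQ$, in which
$I^3=QI^2$, and in which the associated graded ring and the fiber cone of $I$
are Cohen-Macaulay. We also find the optimal bound on the reduction number of
$I$. The case $q=2$ recovers a theorem of Goto, Matsuoka, and Takahashi.
\end{abstract}

\maketitle

\section{Introduction}

Our goal is the theorem below. The integer $\rs(A)$ in it, which we define
after the statement, depends only on the ring $A$. It is at least $2$ for every
Gorenstein local ring whose multiplicity $\e^0_\m(A)$ is at least $3$.

\begin{thm}\label{main}
Let $(A,\m)$ be a Gorenstein local ring with $d=\dim A>0$. Put $s=\rs(A)$ and
let $1\le q\le s$. Let $Q$ be any parameter ideal in $A$ and put $I=Q:\m^q$.
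\begin{enumerate}
\item[(1)] $\m^qI=\m^qQ$. In particular $Q$ is a reduction of $I$.
\item[(2)] If $3q\le 2s+2$, then $I^3=QI^2$ and $\Gr(I)$ is Cohen-Macaulay.
If moreover $d\ge3$, then $\R(I)$ is Cohen-Macaulay.
\item[(3)] If $2q\le s+2$, then $\FC(I)$ is Cohen-Macaulay.
\item[(4)] If $2q\le s+1$, then $I^2=QI$.
\item[(5)] If $q<s$, then
$\rr_Q(I)\le\max\bigl\{2,\lfloor\frac{s-3}{s-q}\rfloor\bigr\}$.
\end{enumerate}
For assertions $(1)$ and $(4)$ it is enough that $A$ is Cohen-Macaulay.
\end{thm}

Here $\R(I)=A[IT]$ is the Rees algebra, $\Gr(I)=\bigoplus_n I^n/I^{n+1}$ is the
associated graded ring, $\FC(I)=\bigoplus_n I^n/\m I^n$ is the fiber cone, and
$\rr_Q(I)$ is the least $n$ with $I^{n+1}=QI^n$. We also write
$\R'(I)=A[IT,T^{-1}]$.

To define $\rs(A)$, let $(S,\n)$ be a regular local ring. A complex of finitely
generated free $S$-modules with chosen bases is \emph{weighted} if each basis
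element $e$ carries an integer $w(e)$, and the coefficient of $e'$ in
$\partial e$ always lies in $\n^{w(e)-w(e')}$. A \emph{resolution of type
$(c,s)$} is a weighted free resolution
\[
0\to X_c\to\cdots\to X_1\to X_0,
\]
not necessarily minimal, in which all the weights on $X_0$ are $0$ and all the
weights on $X_c$ are $c+s$. For a Cohen-Macaulay local ring $A$ of dimension
$d>0$, we let $\rs(A)$ be the largest $s$ such that, for some presentation
$\widehat A=S/\fa$, the $S$-module $\widehat A$ has a resolution of type
$(\dim S-d,\,s)$.

This number is easy to estimate (Proposition \ref{bounds} and Corollary
\ref{tangent}). For a complete intersection defined by equations of orders
$e_1,\dots,e_c$ it is at least $\sum(e_i-1)$. When $\Gr(\m)$ is Gorenstein, it
equals $\ra(\Gr(\m))+d$, where $\ra$ denotes the $a$-invariant. One consequence
of Theorem \ref{main} can be stated without mentioning $\rs(A)$.

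\begin{cor}\label{order}
Let $q\ge2$ and let $A$ be a Gorenstein local ring with $\dim A>0$ and
$\e^0_\m(A)\ge2q-1$. Assume that $\widehat A=S/\fa$ with $(S,\n)$ regular and
$\fa\subseteq\n^q$. Then for every parameter ideal $Q$, the ideal $I=Q:\m^q$
satisfies $\m^qI=\m^qQ$ and $I^3=QI^2$, and the rings $\Gr(I)$ and $\FC(I)$ are
Cohen-Macaulay.
\end{cor}

For $q=2$ the condition on $\fa$ is no restriction, and Corollary \ref{order} is
the theorem of S. Goto, N. Matsuoka, and R. Takahashi \cite[Theorem 1.1]{GMT}.
For $q=1$, assertion (4) of Theorem \ref{main} is the theorem of A. Corso and
C. Polini \cite{CP} that $I^2=QI$ for $I=Q:\m$ in a non-regular Cohen-Macaulay
local ring. Once $q\ge3$, no lower bound on the multiplicity is sufficient by
itself (Example \ref{mult}).

None of the bounds in Theorem \ref{main} can be improved. For assertion (1) this
is true in each individual ring with Cohen-Macaulay tangent cone, where we also
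get a formula for $\rs(A)$.

\begin{thm}\label{exact}
Let $(A,\m)$ be a Gorenstein local ring with $\dim A>0$ and infinite residue
field, and assume that $\Gr(\m)$ is Cohen-Macaulay. Let $J$ be a minimal
reduction of $\m$ and $r=\rr_J(\m)$. For $q\ge1$ the following are equivalent.
\begin{enumerate}
\item[(1)] $\m^q(Q:\m^q)=\m^qQ$ for every parameter ideal $Q$.
\item[(2)] $J^r:\m^r\subseteq\m^q$.
\item[(3)] $q\le\rs(A)$.
\end{enumerate}
\end{thm}

When $\Gr(\m)$ is not Cohen-Macaulay, we do not claim that the condition
$q\le\rs(A)$ is necessary. The other assertions of Theorem \ref{main} are sharp
for each pair $(q,s)$.

\begin{thm}\label{sharp}
Let $1\le q\le s$. Each of the following occurs for some parameter ideal $Q$ and
$I=Q:\m^q$ in a one-dimensional local ring $A$ with $\Gr(\m)$ Gorenstein and
$\rs(A)=s$.
\begin{enumerate}
\item[(1)] If $3q>2s+2$, then $I^3\ne QI^2$ and $\Gr(I)$ is not Cohen-Macaulay.
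\item[(2)] If $2q>s+2$, then $\FC(I)$ is not Cohen-Macaulay.
\item[(3)] If $2q>s+1$, then $I^2\ne QI$. If in addition $q<s$, then
$\rr_Q(I)=\max\bigl\{2,\lfloor\frac{s-3}{s-q}\rfloor\bigr\}$.
\item[(4)] If $q=s\ge3$, then $\rr_Q(I)$ exceeds any given integer.
\end{enumerate}
\end{thm}

Earlier results for $q\ge3$ mostly restrict the parameter ideal. H.-J. Wang
\cite{W}, settling a conjecture of Polini and B. Ulrich, proved that
$\m^qI=\m^qQ$ and $I^2=QI$ if $A$ is a non-regular Cohen-Macaulay ring, $d\ge2$,
and $Q\subseteq\m^q$. For $d\ge2$ and $Q$ inside a power of $\m$, the range of
integral dependence was enlarged by K.-i. Watanabe and K. Yoshida \cite{WY} and
recently by M. Asgharzadeh \cite{A}. Monomial parameters in Gorenstein numerical
semigroup rings are treated in \cite{GKM}, where one finds examples with
$\Gr(I)$ not Cohen-Macaulay. W. Heinzer and I. Swanson \cite{HS} pointed to
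$q=3$ as the next case after \cite{GMT}, and studied the largest $q$ for which
$I$ is integral over $Q$, mainly in dimension one. Closest to our results is the
work \cite{GKMP,GKPT} on special parameter ideals in rings with $\Gr(\m)$
Gorenstein. For instance, if $Q$ is a minimal reduction of $\m$ in such a ring
and $q\le s=\ra(\Gr(\m))+d$, then $\rr_Q(I)=\lceil q/(s+1-q)\rceil$ and the rings
$\Gr(I)$ and $\FC(I)$ are Cohen-Macaulay \cite{GKMP}. Theorem \ref{main} assumes
nothing about $Q$ or $\Gr(\m)$, and Theorem \ref{sharp} shows that arbitrary
parameter ideals behave differently from these special ones.

The idea of reaching iterated socles by walking through a double complex built
on a free resolution was used by Corso, Goto, Huneke, Polini, and Ulrich
\cite{CGHPU} over regular rings, following J. Herzog. That paper also announces
a sequel on non-regular rings and on a local substitute for regularity called
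distance. We have not seen the sequel, but our weights appear to be in the same
spirit. Our main tool for reduction numbers larger than one is a pairing between
the filtrations defined by a weighted resolution and by its dual.

Section 2 constructs these filtrations and the pairing. Theorems \ref{main} and
\ref{exact} are proved in Sections 3 and 4. The examples in Section 5 prove
Theorem \ref{sharp}. Throughout, a power of an ideal with exponent $\le0$ is the
unit ideal.

\section{Preliminaries}

In this section $(S,\n)$ is a regular local ring of dimension $v$. For a
weighted complex $Y$ we put $\F^jY_i=\bigoplus_e\n^{j-w(e)}e$, where $e$ runs
over the basis of $Y_i$. Being weighted means that the differential preserves
each $\F^j$. A tensor product of weighted complexes is weighted by adding the
weights.

We recall a standard fact (see \cite{RS}). If $S$ is complete and $A=S/\fa$,
then the minimal graded free resolution of $\Gr(\m)$ over $\Gr(\n)$ lifts to a
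weighted resolution $P$ of $A$. Its weights are the degrees of the basis
elements, and $\F^jP$ is a resolution of $\m^j$ for every $j$. We call $P$ a
\emph{standard resolution}.

\begin{prop}\label{bounds}
Let $A$ be a Cohen-Macaulay local ring of dimension $d>0$. Write
$\widehat A=S/\fa$ with $S$ complete and $\fa\subseteq\n^2$, and put $c=v-d$.
\begin{enumerate}
\item[(1)] If $A$ is not regular, then $\rs(A)\ge1$.
\item[(2)] If $\fa=(f_1,\dots,f_c)$ with $f_i\in\n^{e_i}$, then
$\rs(A)\ge\sum_i(e_i-1)$.
\item[(3)] If $A$ is Gorenstein, $t\ge2$, $\fa\subseteq\n^t$, and
$\e^0_\m(A)\ge2t-1$, then $\rs(A)\ge2t-2$.
\item[(4)] If $\Gr(\m)$ is Cohen-Macaulay and level, then
$\rs(A)\ge\ra(\Gr(\m))+d$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that the $i$-th map in the minimal resolution of $\widehat A$ has its
entries in $\n^{t_i}$. Giving the $i$-th module the weight $t_1+\dots+t_i$, we
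get $\rs(A)\ge\sum_i(t_i-1)$. This proves (1). It also proves (3) for $c\ge2$,
since the first and the last maps then have their entries in $\fa$. For (2) use
the Koszul complex, with weight $e_i$ on the generator that corresponds to
$f_i$. The case $c=1$ of (3) follows from (2). For (4) use a standard
resolution, whose last module has all its weights equal to $\ra(\Gr(\m))+v$.
\end{proof}

From now on let $v\ge2$ and $\n=(x_1,\dots,x_v)$. Let $(C,\delta)$ be the
\v Cech complex of the punctured spectrum of $S$, so that
\[
C^k=\bigoplus_{i_0<\dots<i_k}S[(x_{i_0}\cdots x_{i_k})^{-1}]
\qquad(0\le k\le v-1).
\]
Let $\F^jC$ be the subcomplex of cochains whose components have $\n$-adic order
at least $j$. We put $H=\rH^{v-1}(C)=\rH^v_\n(S)$.

\begin{lem}\label{cech}
We have $\rH^0(\F^jC)=\n^j$ and $\rH^k(\F^jC)=0$ for $0<k<v-1$. The map
$\rH^{v-1}(\F^jC)\to H$ is injective, and its image is $(0):_H\n^{1-v-j}$.
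\end{lem}

\begin{proof}
The complex $\F^jC$ is the degree $j$ part of the \v Cech complex of $\R'(\n)$
on $x_1T,\dots,x_vT$. These elements generate an ideal of grade $v$, both in
$\R'(\n)$ and in $\Gr(\n)=\R'(\n)/(T^{-1})$. This gives the first assertion. It
also shows that $T^{-1}$ acts injectively on the top cohomology, whence the
injectivity. The image is generated by the classes of the monomials
$x_1^{-\alpha_1}\cdots x_v^{-\alpha_v}$ with all $\alpha_i\ge1$ and
$\sum\alpha_i\le-j$, and these generate $(0):_H\n^{1-v-j}$.
\end{proof}

Let $Y$ be a resolution of type $(v-1,s)$ of an $S$-module $M$. We allow
$Y_{v-1}=0$. As $M$ has positive depth, it is a submodule of
$\widetilde M=\rH^0(C\otimes M)$. Form the total complex $C\otimes Y$, with
$C^k\otimes Y_i$ in cohomological degree $k-i$. Since the $C^k$ are flat, we have
$\widetilde M=\rH^0(C\otimes Y)$. Thus an element of $\widetilde M$ is
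represented by a cocycle
\[
\xi=(\xi_0,\dots,\xi_{v-1}),\qquad \xi_k\in C^k\otimes Y_k,\qquad
\delta\xi_k=\pm\partial\xi_{k+1}.
\]
Put $\F^j(C^k\otimes Y_i)=\bigoplus_e\F^{j-w(e)}C^k\otimes e$. Both $\delta$ and
$\partial$ preserve $\F^j$. We define
\[
L_j(Y)=\{z\in\widetilde M\mid z\text{ is represented by a cocycle in }\F^j\}.
\]
A chain map $Y\to Y'$ which sends $\F^j$ into $\F^{j+t}$ for all $j$ induces a
map sending $L_j(Y)$ into $L_{j+t}(Y')$.

\begin{prop}\label{filt}
The submodules $L_j=L_j(Y)$ satisfy the following for all $j\in\mathbb Z$.
\begin{enumerate}
\item[(1)] $\n L_j\subseteq L_{j+1}\subseteq L_j$.
\item[(2)] $M\cap L_j=\n^jM$.
\item[(3)] $M+L_j=M:_{\widetilde M}\n^{s-j}$.
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (1) is clear. Let $\theta:\widetilde M\to H\otimes Y_{v-1}$ send the
class of $\xi$ to the class of $\xi_{v-1}$. This map is well defined because
$Y_v=0$.

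(2) Let $z\in L_j\cap\Ker\theta$ be represented by $\xi\in\F^j$. Suppose that the
last non-zero component of $\xi$ is $\xi_k$, with $k>0$. Then $\delta\xi_k=0$. By
Lemma \ref{cech}, together with $\theta(z)=0$ if $k=v-1$, we have
$\xi_k=\delta\zeta$ for some $\zeta\in\F^j(C^{k-1}\otimes Y_k)$. Subtracting the
total coboundary of $\zeta$ gives a shorter representative of $z$ in $\F^j$.
Repeating this, we reach one in $\rH^0(\F^jC)\otimes Y_0=\n^jY_0$. Hence
$L_j\cap\Ker\theta=\n^jM$, the other inclusion being obvious. As
$\widetilde M=\bigcup_jL_j$, we get $\Ker\theta=M$, and (2) follows.

(3) The weights on $Y_{v-1}$ are $v-1+s$. So by Lemma \ref{cech} the image of
$\F^j(C^{v-1}\otimes Y_{v-1})$ in $H\otimes Y_{v-1}$ consists of all the elements
killed by $\n^{s-j}$. Therefore $\n^{s-j}L_j\subseteq\Ker\theta=M$.

Conversely, suppose $\n^{s-j}z\subseteq M$. Then $\theta(z)$ is the class of some
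$\xi_{v-1}\in\F^j$. Since $z$ is represented by a cocycle, $\partial\theta(z)=0$
in $H\otimes Y_{v-2}$. By Lemma \ref{cech} we can solve
$\delta\xi_{v-2}=\pm\partial\xi_{v-1}$ in $\F^j$. Then
$\delta\partial\xi_{v-2}=0$, and the lemma lets us continue down to $\xi_0$. The
resulting cocycle defines $z'\in L_j$ with $\theta(z')=\theta(z)$. Hence
$z\in M+L_j$.
\end{proof}

The next result allows us to multiply elements of two such filtrations. If $R$
is a one-dimensional Cohen-Macaulay factor ring of $S$, then $\widetilde R$ is
its total ring of fractions $K$.

\begin{prop}\label{pair}
Let $R$ be as above, and let $W$ and $W'$ be resolutions of $R$ of type
$(v-1,s)$. Assume that there are perfect pairings
$\langle\ ,\ \rangle:W_k\otimes W'_{v-1-k}\to S$ which define a chain map
$W\otimes W'\to S[v-1]$, and under which two basis elements pair to zero unless
the sum of their weights is $v-1+s$. Then
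\[
L_i(W)\cdot L_j(W')\subseteq R\qquad\text{whenever } i+j\ge s.
\]
\end{prop}

\begin{proof}
The cup product on $C$ and the given pairings define a chain map
$(C\otimes W)\otimes(C\otimes W')\to C[v-1]$. On $\rH^0$ it induces an
$S$-bilinear map $\beta:K\times K\to H$. Since $K$ is a localization of a factor
ring of $S$, we have $K\otimes_SK=K$. Hence $\beta(z,z')=\lambda(zz')$ for an
$S$-linear map $\lambda:K\to H$.

Let $g\in W'_0$ and let $\overline g$ be its image in $R$. Then $\overline g$ is
represented by the cocycle $(1\otimes g,0,\dots,0)$, so that
$\lambda(z\overline g)=\pm\langle\theta(z),g\rangle$, with $\theta$ as in the
previous proof. If $\lambda(z)=0$, the left side vanishes for all $g$ by
$S$-linearity. Then $\theta(z)=0$, that is, $z\in R$. Thus
$\Ker\lambda\subseteq R$.

Now let $z\in L_i(W)$ and $z'\in L_j(W')$. The cup product sends
$\F^aC\otimes\F^bC$ into $\F^{a+b}C$. By the assumption on the weights,
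$\beta(z,z')$ is therefore represented by an element of
$\F^{i+j-(v-1+s)}C^{v-1}\subseteq\F^{1-v}C^{v-1}$. Its class is zero by Lemma
\ref{cech}. Hence $zz'\in\Ker\lambda\subseteq R$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $A$ be a Cohen-Macaulay local ring of dimension $d>0$ and let
$Q=(a_1,\dots,a_d)$ be a parameter ideal. We may assume that $A$ is complete.
Write $A=S/\fa$, put $v=\dim S=c+d$, and let $X$ be any resolution of $A$ of type
$(c,s)$ with $s\ge1$. Then $c\ge1$ and $v\ge2$. We fix $1\le q\le s$ and put
\[
I=Q:\m^q,\qquad p=s-q.
\]
Since $Q^{n-1}/Q^n$ is free over $A/Q$, we have
\begin{equation}\label{free}
Q^{n-1}\cap(Q^n:\m^i)=Q^{n-1}(Q:\m^i)\qquad\text{for all } n\ge1,\ i\ge0.
\end{equation}

Lift the $a_i$ to $S$, keeping their names, and let $\fq$ be the ideal of $S$
that they generate. Since $\fq+\fa$ is $\n$-primary and $S$ is regular, Serre's
dimension inequality shows that $\fq$ has height $d$. So $a_1,\dots,a_d$ is a
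regular sequence on both $S$ and $A$, and $\Tor_i^S(A,S/\fq^n)=0$ for all
$i,n\ge1$. Let $E^{(n)}$ be the minimal free resolution of the ideal $\fq^n$. It
has length $d-1$, and we give $E^{(n)}_i$ the weight $i$. Then $X\otimes E^{(n)}$
is a resolution of $A\otimes_S\fq^n=Q^n$ of type $(v-1,s)$. As $A/Q^n$ has finite
length, $\widetilde{Q^n}=\widetilde A\supseteq A$. We define the ideal
\[
N=A\cap L_p(X\otimes E^{(1)}).
\]

\begin{lem}\label{N}
We have $I=Q+N$, $\m^qN\subseteq\m^sQ$, and $N\subseteq\m^{p+1}$. Consequently
$\m^qI=\m^qQ$ and $Q\cap I^2=QI$.
\end{lem}

\begin{proof}
Intersecting the equality in Proposition \ref{filt} (3) with $A$, we get
$I=Q+N$. Parts (1) and (2) of that proposition give
$\m^qN\subseteq Q\cap L_s(X\otimes E^{(1)})=\m^sQ$.

The complex $X$ is itself of type $(v-1,s)$, because either $c=v-1$ or
$X_{v-1}=0$. The map $E^{(1)}_0\to\fq\subseteq\n$ defines a chain map
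$X\otimes E^{(1)}\to X$ which lifts the inclusion $Q\subseteq A$ and sends $\F^j$
into $\F^{j+1}$. Hence $N\subseteq A\cap L_{p+1}(X)=\m^{p+1}$.

Since $s\ge q$, we get $\m^qI=\m^qQ$. Then $I^2\subseteq Q^2:\m^q$, and
$Q\cap I^2=QI$ by \eqref{free}.
\end{proof}

In particular $I\ne A$. Taking $q=s$ we see that $\m^s\not\subseteq Q$, so that
$\rs(A)$ is finite.

\begin{cor}\label{tangent}
If $\Gr(\m)$ is Cohen-Macaulay and level, for example Gorenstein, then
$\rs(A)=\ra(\Gr(\m))+d$.
\end{cor}

\begin{proof}
One inequality is Proposition \ref{bounds} (4). For the other we may assume that
$A/\m$ is infinite, since $X$ keeps its type over the completion of
$S[Z]_{\n S[Z]}$. A minimal reduction $Q$ of $\m$ then contains
$\m^{\ra(\Gr(\m))+d+1}$, while $\m^{\rs(A)}\not\subseteq Q$.
\end{proof}

The next theorem is the main step of the proof.

\begin{thm}\label{powers}
Suppose that $A$ is Gorenstein. Then for all $n\ge1$
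\[
I^n\subseteq QI^{n-1}+(Q^n:\m^{s-np}).
\]
\end{thm}

\begin{proof}
Let $X^\vee=\Hom_S(X,S[c])$, and give the dual basis the weights
$w(e^*)=c+s-w(e)$. Since $\Ext^c_S(A,S)\cong A$, this is again a resolution of
$A$ of type $(c,s)$. Put $V^{(n)}_j=A\cap L_j(X^\vee\otimes E^{(n)})$. By
Proposition \ref{filt},
\begin{equation}\label{V}
\m V^{(n)}_j\subseteq V^{(n)}_{j+1}\subseteq V^{(n)}_j
\quad\text{and}\quad Q^n:\m^{s-j}=Q^n+V^{(n)}_j .
\end{equation}

\begin{claim*}
$N\cdot V^{(n)}_q\subseteq Q^{n+1}$ for all $n\ge1$.
\end{claim*}

\begin{proof}[Proof of Claim]
We pass to a ring of dimension one. Let $S'$ be the localization of
$S[Z_1,\dots,Z_{d-1}]$ at the extension of $\n$. It is a regular local ring with
regular system of parameters $x_1,\dots,x_v$. Put
\[
a=a_d,\qquad b_i=a_i-Z_ia\quad(1\le i<d),\qquad
R=(A\otimes_SS')/(b_1,\dots,b_{d-1}).
\]
The sequence $b_1,\dots,b_{d-1},a$ is regular on $S'$ and on $A\otimes_SS'$. So
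$R$ is Cohen-Macaulay of dimension one, and $QR=aR$.

We first check that the preimage of $a^nR$ in $A$ is $Q^n$. Let
$f=\Phi(a_1,\dots,a_d)$, where $\Phi$ is a form of degree $t$ over $A$. The image
of $f$ in $R$ is $a^t\Phi(Z_1,\dots,Z_{d-1},1)$. If it lies in $a^{t+1}R$, then
$\Phi(Z_1,\dots,Z_{d-1},1)$ vanishes in $R/aR$. This ring contains
$(A/Q)[Z_1,\dots,Z_{d-1}]$, so the coefficients of $\Phi$ lie in $Q$ and
$f\in Q^{t+1}$. The assertion follows by induction on $t$.

Let $\mathbb K$ be the Koszul complex of $b_1,\dots,b_{d-1}$ over $S'$, with
weight $i$ on $\mathbb K_i$. Then $W=X\otimes_S\mathbb K$ and
$W'=X^\vee\otimes_S\mathbb K$ are resolutions of $R$ over $S'$ of type $(v-1,s)$.
The evaluation map $X\otimes X^\vee\to S[c]$ and the exterior product
$\mathbb K_i\otimes\mathbb K_{d-1-i}\to\mathbb K_{d-1}=S'$ give pairings as in
Proposition \ref{pair}.

Put $\overline S=S'/(b_1,\dots,b_{d-1})$, and lift the map
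$\fq^n\to a^n\overline S\cong\overline S$ to a chain map $E^{(n)}\to\mathbb K$.
It preserves $\F^j$, because both complexes have weight $i$ in degree $i$. Tensor
it with $X$ or with $X^\vee$. In both cases the induced map
$\widetilde{Q^n}\to\widetilde R$ sends $f\in A$ to $f/a^n$. Therefore
$y/a\in L_p(W)$ for $y\in N$, and $f/a^n\in L_q(W')$ for $f\in V^{(n)}_q$. As
$p+q=s$, Proposition \ref{pair} gives $yf\in a^{n+1}R$. Hence $yf\in Q^{n+1}$.
\end{proof}

For every $j$ we have $\m^{q-j}V^{(n)}_j\subseteq V^{(n)}_q$. So the Claim and
\eqref{V}, applied with $j=np$, yield
\[
N\cdot(Q^n:\m^{s-np})\subseteq NQ^n+(Q^{n+1}:\m^{s-(n+1)p}).
\]
The theorem is trivial for $n=1$. Since $I^{n+1}=QI^n+NI^n$, it now follows by
induction on $n$.
\end{proof}

It remains to understand $Q^n:\m^2$. As in \cite{GMT}, we use that $(Q+I^2)/Q$
contains the socle of $A/Q$ as soon as it is non-zero.

\begin{lem}\label{two}
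Suppose that $A$ is Gorenstein, $q\ge2$, and $I^2\ne QI$. Then
$Q^n:\m^2\subseteq Q^{n-2}I^2$ for all $n\ge2$.
\end{lem}

\begin{proof}
If $a_1,\dots,a_d$ are linearly dependent in $\m/\m^2$, we may assume
$a_1\in\m^2$. Then $Q^n:\m^2\subseteq Q^n:a_1=Q^{n-1}$, and \eqref{free} gives
$Q^n:\m^2\subseteq Q^{n-1}I$.

Assume that they are independent. Write $Q:\m=Q+(z)$ and put
$Q_j=(a_j^2)+(a_i\mid i\ne j)$. Then $a_j\notin Q_j+\m^2$. By duality in the
Artinian Gorenstein ring $A/Q_j$, there is an element $f_j\in Q_j:\m^2$ outside
$Q_j:a_j=Q$. We have $\m f_j\subseteq Q_j:a_j=Q$. After multiplying $f_j$ by a
unit, we may therefore write $f_j\equiv z+c_ja_j \pmod{Q_j}$ with $c_j\in A$. Put
$f=z+\sum_jc_ja_j$. Then $f\equiv f_j\pmod{Q_j}$ for all $j$, so that
\[
\m^2f\subseteq\textstyle\bigcap_jQ_j=Q^2\qquad\text{and}\qquad Q:\m=Q+(f).
\]
Since $I^2\not\subseteq Q$ by Lemma \ref{N}, we can write $f=g+b$ with $g\in I^2$
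and $b\in Q$. Then $b\in Q\cap(Q^2:\m^q)=QI$, whence $f\in I^2$.

Now $Q^n:\m^2\subseteq Q^n:\m Q=Q^{n-1}:\m\subseteq Q^{n-2}$. By \eqref{free} we
have $Q^{n-1}:\m=Q^{n-1}+fQ^{n-2}$. As $fQ^{n-2}\subseteq Q^n:\m^2$, a second
application of \eqref{free} gives
\[
Q^n:\m^2=fQ^{n-2}+Q^{n-1}(Q:\m^2)\subseteq Q^{n-2}I^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $s=\rs(A)$. Assertion (1) is contained in Lemma \ref{N}. If $2q\le s+1$,
then $N\subseteq\m^{p+1}\subseteq\m^q$. Hence $I^2=QI+NI\subseteq Q$, and
$I^2=QI$ by Lemma \ref{N}. This proves (4). So far we have used only that $A$ is
Cohen-Macaulay.

Let $A$ be Gorenstein. We show that
\begin{equation}\label{red}
I^n=QI^{n-1}\qquad\text{if } n\ge3 \text{ and } np\ge s-2.
\end{equation}
We may assume that $I^2\ne QI$, so that $q\ge2$ by (4). Then Theorem
\ref{powers} and Lemma \ref{two} give
$I^n\subseteq QI^{n-1}+Q^{n-2}I^2=QI^{n-1}$, as required. Assertion (5) follows
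from \eqref{red}.

(2) The inequality $3q\le2s+2$ says that $3p\ge s-2$. So $I^3=QI^2$ by
\eqref{red}. Together with Lemma \ref{N}, this gives $Q\cap I^n=QI^{n-1}$ for all
$n\ge1$. By \cite{VV} the elements $a_1T,\dots,a_dT$ form a regular sequence on
$\Gr(I)$. Thus $\Gr(I)$ is Cohen-Macaulay with $\ra(\Gr(I))\le2-d$. If $d\ge3$,
then $\R(I)$ is Cohen-Macaulay by \cite{GS}.

(3) Let $2q\le s+2$. As $q\le s$, assertion (2) applies. The $a_i$ are
analytically independent in $I$, that is, $Q^n\cap\m I^n=\m Q^n$ for all $n$. We
claim that $\m I^2=\m QI$. For this we may assume that $I^2\ne QI$. Then
$I^2\not\subseteq Q$, so $\m I\not\subseteq Q$, and hence
$Q:\m\subseteq Q+\m I$. Since $s-2p\le2$, Theorem \ref{powers} and \eqref{free}
give
\[
\m I^2\subseteq\m QI+(Q^2:\m)=\m QI+Q(Q:\m)\subseteq\m QI+Q^2.
\]
As $Q^2\cap\m I^2=\m Q^2$, the claim follows.

Thus $Q\cap\m I^n=\m QI^{n-1}$ for all $n\ge1$. Consequently the inclusion
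$\m\Gr(I)\to\Gr(I)$ stays injective modulo $(a_1T,\dots,a_dT)$. Since this
sequence is regular on $\Gr(I)$, its first Koszul homology on
$\FC(I)=\Gr(I)/\m\Gr(I)$ vanishes. Hence $\FC(I)$ is Cohen-Macaulay.
\end{proof}

Corollary \ref{order} follows, because its hypotheses give $\rs(A)\ge2q-2\ge q$
by Proposition \ref{bounds} (3).

\section{Proof of Theorem \ref{exact}}

We may assume that $A$ is complete. Put $G=\Gr(\m)$, and write $f^*\in G$ for the
initial form of $f\in A$. The implication $(3)\Rightarrow(1)$ is part of Theorem
\ref{main}. The proof of $(1)\Rightarrow(2)$ ends with a duality argument for
conductors similar to one in \cite{HS}. In $(2)\Rightarrow(3)$ we describe the
canonical module of $\R'(\m)$ as in \cite{HKU}.

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
Suppose that $f\in J^r:\m^r$ and $f\notin\m^q$. The ring $G$ is free over the
polynomial subring generated by the image of $J$ in $G_1$. As $A/\m$ is infinite,
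we can choose generators $y_1,\dots,y_d$ of $J$ so that
$f^*\notin(y_1^*,\dots,y_{d-1}^*)G$. Put $R=A/(y_1,\dots,y_{d-1})$ and $y=y_d$.
Since $\Gr(\m R)=G/(y_1^*,\dots,y_{d-1}^*)$, we have $f\notin\m^qR$.

We take colons in the total ring of fractions of $R$. Let $B=y^{-r}\m^rR$. Then
$fB\subseteq R$, and $B=y^{-n}\m^nR$ for all $n\ge r$. For
$Q=(y_1,\dots,y_{d-1},y^q)$, the image of $Q:_A\m^q$ in $R$ is $y^q(R:\m^qR)$.
So condition (1) gives $\m^q(R:\m^qR)=\m^qR$. Hence
$y^n(R:\m^qR)\subseteq\m^nR$ for $n\ge q$, and $R:\m^qR\subseteq B$. Since $R$ is
Gorenstein, we conclude that $f\in R:(R:\m^qR)=\m^qR$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(3)$]
Write $A=S/\fa$ with $S$ complete and regular of dimension $v=c+d$. By adjoining
variables we arrange that $c\ge3$. Let $P$ be a standard resolution of $A$. It has
length $c$, we have $P_0=S$, and the weights on $P_c$ are at least $c$. Put
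\[
\mathcal S=\R'(\n),\qquad\mathcal A=\R'(\m),\qquad\mathcal B=\R'(J).
\]
Then $\bigoplus_j(\F^jP)T^j$ is a graded $\mathcal S$-free resolution of the
Cohen-Macaulay ring $\mathcal A$, with basis elements in the degrees $w(e)$.

The rings $\mathcal S$ and $\mathcal B$ are Gorenstein, with graded canonical
modules $\mathcal S(1-v)$ and $\mathcal B(1-d)$, and $\mathcal A$ is finite over
both. Computing the canonical module of $\mathcal A$ in two ways, we get
\[
\Ext^c_{\mathcal S}(\mathcal A,\mathcal S)\cong(\mathcal B:\mathcal A)(c),
\]
where the colon is taken in $A[T,T^{-1}]$. For a basis element $e$ of $P_c$, the
dual basis element has degree $-w(e)$. So it maps to an element
$u_eT^{c-w(e)}\in\mathcal B:\mathcal A$ with $u_e\in A$. Inverting $T^{-1}$, we
see that $X=\Hom_S(P,S[c])$ is a resolution of $A$ with augmentation
$\varepsilon(e^*)=u_e$. We weight $X$ by $w(e^*)=c+q-w(e)$, for all basis elements
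$e$ of $P$. Then $X_c=S$ has weight $c+q$.

Let $y$ be one of the minimal generators of $J$, and let $e$ be a basis element
of $P_c$. Multiplying $u_eT^{c-w(e)}$ by $(yT)^{w(e)-c}\m^rT^r$, we find that
$y^{w(e)-c}u_e\in J^r:\m^r\subseteq\m^q$. As $y^*$ is regular on $G$, we get
$u_e\in\m^{w(e^*)}$. Hence $\varepsilon$ lifts to a map
$\varphi:X_0\to S$ with $\varphi(e^*)\in\n^{w(e^*)}$.

It remains to correct the weights on $X_0$. The map $\varphi$ is surjective by
Nakayama's lemma, so $D=\Ker\varphi$ is free. Since
$D\subseteq\Ker\varepsilon=\partial X_1$, there is a map $\kappa:D\to X_1$ such
that $\partial\kappa$ is the inclusion. The complex
\[
0\to X_c\to\cdots\to X_3\xrightarrow{\binom{\partial}{0}}X_2\oplus D
\xrightarrow{(\partial,\ \kappa)}X_1\xrightarrow{\varphi\partial}S
\]
is a resolution of $A$, because $\varphi\partial X_1=\fa$ and
$\Ker(\varphi\partial)=\partial X_2\oplus\kappa D$. Give $S$ the weight $0$, and
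give a basis of $D$ a weight smaller than all the weights on $X_1$. We obtain a
resolution of type $(c,q)$, so that $\rs(A)\ge q$.
\end{proof}

\section{Examples}

The first two examples prove Theorem \ref{sharp}. Let $k$ be an algebraically
closed field, let $2\le q\le s$, and put $p=s-q$. Both examples come from the
following standard construction.

Let $\Gamma\subseteq\mathbb P^\ell_k$ be a connected nodal curve of degree $\ell$
and arithmetic genus $0$ which spans $\mathbb P^\ell_k$. Its homogeneous
coordinate ring $B$ is Cohen-Macaulay, and
$\omega_B=\bigoplus_j\rH^0(\Gamma,\omega_\Gamma(j))$ lives in positive degrees.
Let $\Delta$ be an effective divisor on the smooth locus of $\Gamma$ with
$\mathcal O_\Gamma(-\Delta)\cong\omega_\Gamma(1-s)$. This is only a condition on
the degree of $\Delta$ on each component. The ideal of $\Delta$ in $B$ is
isomorphic to $\omega_B(1-s)$, so it lives in degrees $\ge s$, and the coordinate
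ring $G$ of $\Delta$ is a one-dimensional Gorenstein ring with $\ra(G)=s-1$.

Let $A$ be the localization of $G$ at $G_+$. Then $\rs(A)=s$ by Corollary
\ref{tangent}. Let $\K$ be obtained from $G$ by inverting the homogeneous
non-zerodivisors. The module $\K/G=\rH^1_{G_+}(G)$ is the graded dual of $G$, with
its socle in degree $s-1$. Hence
\begin{equation}\label{colon}
G_j=\K_j\quad(j\ge s)\qquad\text{and}\qquad G:_{\K}G_+^q=G+\K_{\ge p}.
\end{equation}

\begin{ex}\label{ver}
Let $2q\ge s+2$, $\ell\ge2$, and $\beta=\ell(s-2)+3$. Let $G$ be the $\ell$-th
Veronese subring of $k[u,t]/(u^{\ell-1}t^\beta)$. Put $a=u^\ell+t^{\ell s}$,
$Q=aA$, and $I=Q:\m^q$. Then for $n\ge2$
\[
I^n\ne QI^{n-1}\iff n(\ell p+1)\le\ell(s-2)+2.
\]
If $3q>2s+2$, then $I^3\ne QI^2$ and $\Gr(I)$ is not Cohen-Macaulay.
\end{ex}

\begin{proof}
Here $\Gamma$ is the rational normal curve and $\deg\Delta=\ell(s-1)+2$, as
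required. Put $y=u^\ell$ and $\tau=t/u$. We have $\K=\K'\times\K''$, where
$y\K'=0$ and $\K''=k[y,y^{-1},\tau]/(\tau^\beta)$. The element $a$ is a unit in
$\K'$ and equals $y$ in $\K''$, so it is a parameter. As $t^{\ell s}\in\m^q$, we
have
\[
I=aLA,\qquad\text{where } L=G:_{\K}(yG+G_+^q).
\]
An element of $0\times\K''$ lies in $G$ exactly when it is the class of a
polynomial divisible by $u^{\ell-1}$. So \eqref{colon} gives $L_j=G_j$ for $j<p$,
and $L_j=\K'_j\times\langle y^j\tau^i\mid i\le\ell j+1\rangle$ for $j\ge p$.
Consequently, for $n\ge1$ we have $(L^n)_j=G_j$ if $j<p$, and
\[
(L^n)_j=\K'_j\times\langle y^j\tau^i\mid i\le\ell j+\nu\rangle,\qquad
\nu=\max\{h\le n\mid hp\le j\},
\]
if $j\ge p$. Thus for $n\ge2$ we have $L^n\ne L^{n-1}$ if and only if
$\ell np+n<\beta$. This is the first assertion.

Suppose $3q>2s+2$, so that $j=s-3\ge3p$. The element $z=(0,y^j\tau^{\ell j+3})$
lies in $L^3$ but not in $L^2$. Since $2\ell-3\ge\ell-1$, the element $a^2z$ is
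the class of $u^{2\ell-3}t^{\ell j+3}$ and lies in $G$. Hence
$a^3z\in Q\cap I^3$ and $a^3z\notin QI^2$. By \cite{VV} the ring $\Gr(I)$ is not
Cohen-Macaulay.
\end{proof}

In Example \ref{ver} we always have $I^2\ne QI$, because $2p\le s-2$. If $p>0$
and $\ell\ge s$, then $I^n\ne QI^{n-1}$ for all $n\ge2$ with $np\le s-3$, so the
bound in Theorem \ref{main} (5) is attained. If $p=0$, then
$\rr_Q(I)=\ell(s-2)+2$. This proves assertions (1), (3), and (4) of Theorem
\ref{sharp}. Assertion (2) is the next example.

\begin{ex}
Let $2q>s+2$. Let $\Gamma\subseteq\mathbb P^5_k$ consist of two smooth conics
$\Gamma_1,\Gamma_2$ in disjoint planes and a line $\Gamma_0$ joining a point of
$\Gamma_1$ to a point of $\Gamma_2$. Let
$\Delta=\Delta_0\cup\Delta_1\cup\Delta_2$ be a set of smooth points of $\Gamma$,
with $\Delta_i\subseteq\Gamma_i$, $|\Delta_0|=s-1$, and
$|\Delta_1|=|\Delta_2|=2s-1$. Then $A$ has a parameter ideal $Q$ for which
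$\FC(Q:\m^q)$ is not Cohen-Macaulay.
\end{ex}

\begin{proof}
The sheaf $\omega_\Gamma$ has degree $0$ on $\Gamma_0$ and degree $-1$ on each
conic, so $\Delta$ has the required degrees. Let $\fb\subseteq G$ be the ideal
generated by the linear forms that vanish on $\Gamma_0$. Choose $y\in\fb_1$ with
no zero on $\Delta_1\cup\Delta_2$. By \eqref{colon} there is an element
$y'\in G_s$ whose zero set is $\Delta_1\cup\Delta_2$. Put $a=y+y'$, $Q=aA$, and
$I=Q:\m^q$. Let $h$ be a form of degree $s-1$ which cuts out $\Delta_0$ on
$\Gamma_0$. We show that $h\in I\setminus\m I$ and $ah\in\m I^2$. The parameter
$aT$ is then a zerodivisor on $\FC(I)$.

By \eqref{colon}, every element of $G_j$ with $j>s$ that vanishes on $\Delta_0$
has the form $yg=ag$, where $g\in G_{j-1}$ vanishes on $\Delta_0$. Hence
$\fb\m^p\subseteq I$ and $h\in I$.

For $i=1,2$, consider the forms of degree $s$ in the square of the ideal generated
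by the linear forms vanishing on $\Gamma_0\cup\Gamma_{3-i}$. On $\Gamma_i$ they
give all the sections of degree $2s$ with a double zero at the node. This space
has dimension $2s-1$ and restricts isomorphically to $\Delta_i$. So $(\fb^2)_s$
contains every element of $G_s$ that vanishes on $\Delta_0$. Since
$s-2\ge2p+1$, we get $ah=yh\in\fb^2\m^{s-2}\subseteq\m I^2$.

Finally, $G/(\fb+hG)$ is the coordinate ring of $\Delta_0$. It is reduced, so the
powers of its maximal ideal are integrally closed. The image of $a$ in it has
degree $s$, and $I$ is integral over $Q$. Therefore $I\subseteq\fb A+hA+\m^s$ and
$\m I\subseteq\fb A+\m^s$. In degrees less than $s$ the ring $G/\fb$ agrees with
the coordinate ring of $\Gamma_0$, in which $h\ne0$. Hence $h\notin\m I$.
\end{proof}

The last example explains why, for $q\ge3$, the multiplicity cannot play the role
that it plays in \cite{GMT}.

\begin{ex}\label{mult}
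Let $n\ge2$ and $A=\mathbb C[[x,y,u]]/(ux-y^n,\,uy-x^n)$. Then $A$ is a
one-dimensional complete intersection with $\e^0_\m(A)\ge n+2$. For $Q=(u^3)$ and
every $q\ge3$, the ideal $Q:\m^q$ is not integral over $Q$.
\end{ex}

\begin{proof}
The ring $A/(u)$ has finite length. The curve contains the line $x=y=0$ and the
$n+1$ branches $y=\zeta x$, $u=\zeta^nx^{n-1}$ with $\zeta^{n+1}=1$. This gives
the first assertion. The element $h=u^2-x^{n-1}y^{n-1}$ is killed by $x$ and $y$,
so $h\m^3=(hu^3)\subseteq Q$. But in $A/(x,y)=\mathbb C[[u]]$ the image $u^2$ of
$h$ is not integral over $(u^3)$.
\end{proof}

\end{document}
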